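\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\hL}{\widehat{\mathsf{L}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Integration of singular coisotropic subsets]
{On the integration of singular coisotropic subsets of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo's correspondence between coisotropic submanifolds and Lagrangian subgroupoids is extended to arbitrary locally closed subsets of a Poisson manifold, with no assumption of smoothness, constant rank or integrability. For a subanalytic subset the characteristics may also be continued through the singular locus: piecewise analytic conormal paths still yield an isotropic subgroupoid. Smooth paths do not, already for a union of four hyperplanes in $\R^4$, and no Lagrangian subgroupoid over this union is locally closed.
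\end{abstract}

\maketitle

\section{Introduction}
The conormal bundle of a coisotropic submanifold $C$ of a Poisson manifold $M$ is a Lie subalgebroid of $T^*M$. By reducing the space of paths in this bundle, Cattaneo \cite[Thm.~5.4, Prop.~5.5]{C} obtained a correspondence between coisotropic submanifolds and Lagrangian subgroupoids of the (possibly singular) symplectic groupoid of $M$. For the zero section of the dual of a Lie algebroid, it returns the groupoid of that algebroid \cite[Thm.~4.1]{C}. The subgroupoids have to be taken source-connected, and they are images of immersions that need not be injective, see \cite{MM} and \cite[Remark~2.5]{BCH}.

Cattaneo and Zambon \cite{CZ} later integrated pre-Poisson submanifolds to isotropic subgroupoids. Recently Ait Mohamed and Mayrand \cite{AM} integrated infinitesimal $1$-shifted coisotropics, which cover both cases as well as twisted Dirac structures. These results require a smooth base and a constant rank condition. The holonomy groupoids of singular subalgebroids \cite{Z,TrZ} dispense with constant rank, but they are built from modules of sections over a smooth base. Yet many familiar coisotropic sets, such as characteristic varieties or closures of coadjoint orbits, are singular.

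Here we remove the smoothness of $C$ altogether. We prove in Sect.~\ref{sec-main} that, for every Poisson manifold, \emph{the locally closed coisotropic subsets are in bijection with the source-connected Lagrangian subgroupoids}. Both notions are defined in Sect.~\ref{sec-prel} by means of the smooth functions that vanish on a set, and for submanifolds they are the usual ones. The proof adapts the orbit method of Sussmann \cite{Su}; see \cite{Sn} for its use on singular spaces.

The subgroupoid so obtained is the smallest possible, and its orbits do not pass from the regular to the singular part of $C$. One would like to have more: that the reduction of \emph{all} conormal paths be Lagrangian, as in \cite{C}, or at least that some Lagrangian subgroupoid be closed. We show in Sect.~\ref{sec-smooth} that both statements are false, even for a divisor with normal crossings. On the other hand, we prove in Sect.~\ref{sec-an} that the reduction of all \emph{piecewise analytic} conormal paths is isotropic for every closed subanalytic set, coisotropic or not. For analytic submanifolds this removes the constant rank condition from the isotropy statement of \cite{CZ}.

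The question treated in these two Sections is akin to the Sard problem of sub-Riemannian geometry. There, stratifications by the rank of a closed $2$-form are used in \cite{BPR}, analytic controls on Carnot groups are studied in \cite{LRT}, and counterexamples appear in \cite{LRT2,WZ}. Our proofs do not use these results. Twisted Poisson structures are not considered.

\section{Preliminaries}\label{sec-prel}
Throughout, $(M,\pi)$ is a Poisson manifold of dimension $n$, and $X_f=\pi^\#\dd f$. Manifolds are second countable and, except for the arrows of a Lie groupoid, Hausdorff.

\subsection{Tangent spaces of subsets}
Let $Z$ be a locally closed subset of a manifold. A {\sf constraint} of $Z$ is a smooth function on an open set $U$ that vanishes on $Z\cap U$. The differentials of the constraints at $z\in Z$ form a vector space $N_z^*Z$, whose annihilator is the {\sf Zariski tangent space} $T_zZ$. One has $T_{(z,u)}(Z\times\R^k)=T_zZ\times\R^k$.

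A map on $Z$ is {\sf smooth} if it locally has smooth extensions. Its differential is well defined on $T_zZ$, and if the map takes values in a locally closed set $Z'$, the differential takes values in the tangent spaces of $Z'$. We write $Z_\reg$ for the set of points near which $Z$ is a submanifold.

\subsection{Coisotropic subsets}
A locally closed set $C\subset M$ is {\sf coisotropic} if, for every constraint $f$, every integral curve of $X_f$ through a point of $C$ stays in $C$ for small positive and negative times. If $C$ is closed, the curve then stays in $C$ as long as it is defined. This invariance is a classical property of involutive sets \cite[Sect.~6.5]{KS}. Here are some examples:
\begin{enumerate}
\item Coisotropic submanifolds in the usual sense.
\item Closed unions of symplectic leaves.
\item Locally finite unions of closed coisotropic sets.
\item Complex analytic subvarieties of a holomorphic Poisson manifold whose regular part is coisotropic (with $\pi$ the real part of the Poisson structure).
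\end{enumerate}
To check (4), we may take $C$ irreducible, of real dimension $d$, and $f$ compactly supported. The singular locus has dimension at most $d-2$, so its orbit under the flow of $X_f$ has $d$-dimensional measure zero. As $X_f$ is tangent to the regular part, the integral curves through a dense subset of $C$ stay in $C$. By continuity all of them do.

\subsection{Symplectic groupoids}\label{sg}
A {\sf cotangent path} is a piecewise smooth path $a$ in $T^*M$ over a continuous path $x$ with $\dot x=\pi^\#a$. In what follows, $G$ is either any symplectic groupoid over $(M,\pi)$, or the possibly singular groupoid $\Sigma(M)$ of homotopy classes of cotangent paths. In both cases a cotangent path has a class $[a]\in G$. The class is invariant under reparametrization, and it turns concatenation into multiplication and reversal into inversion.

To treat the two cases together we use an {\sf atlas}, that is, a surjection $\chi\colon W\to G$ from a symplectic manifold $(W,\omega)$ of dimension $2n$. In the first case $W$ is a countable disjoint union of charts. In the second it is a countable disjoint union of transversals to the homotopy foliation on the space of cotangent paths. We write $s,t$ also for $s\circ\chi$ and $t\circ\chi$. For $\alpha\in T^*_{t(w)}M$, let $\alpha^R\in T_wW$ be the image of $t^*\alpha$ under the Poisson bivector of $W$. With a suitable sign for $\omega$, the following facts are standard (see \cite{CaFe,CF,CF2} and, for the singular case, \cite{TZ}).
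\begin{enumerate}
\item[(A1)] There is a countable family of symplectomorphisms $h$ between open subsets of $W$ such that $\chi(w)=\chi(w')$ iff $w'=h(w)$ for some $h$ in the family.
\item[(A2)] The maps $s,t\colon W\to M$ are submersions, $\dd s(\alpha^R)=0$, and $\dd t(\alpha^R)=\pi^\#\alpha$.
\item[(A3)] The unit map lifts locally to Lagrangian embeddings into $W$. Inversion and multiplication lift locally to smooth maps $i$ and $m$ with $i^*\omega=-\omega$ and $m^*\omega=\pr_1^*\omega+\pr_2^*\omega$.
\item[(A4)] If $a$ is a cotangent path over $t\circ w$ and $\dot w=a^R$, then $\chi(w(\tau))=[a|_{[0,\tau]}]\,\chi(w(0))$.
\end{enumerate}
Two atlases are related as in (A1), so the definitions below do not depend on the choice. A subgroupoid $L$ is {\sf source-connected} if each of its elements is joined to a unit by a path in a source fiber of $L$ that locally lifts to a continuous path in $W$.

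\subsection{Isotropic subsets}
Let $Y$ be a manifold with a $2$-form $\sigma$. A smooth map $\lambda\colon Z\to Y$, defined on a locally closed subset of a manifold, is {\sf isotropic} if $\sigma$ vanishes on $\dd\lambda(T_zZ)$ for all $z\in Z$. Its restriction to a locally closed subset is again isotropic. A subset of $Y$ is {\sf isotropic} if it is covered by the images of countably many isotropic maps. A set $A\subset G$ is isotropic if $\chi^{-1}(A)$ is; by (A1) it suffices that $A\subset\chi(R)$ with $R$ isotropic.

\begin{Lem}\label{lem-iso}
An isotropic set $R\subset W$ has Hausdorff dimension at most $n$, and every submanifold contained in it is isotropic.
\end{Lem}
\begin{proof}
Let $\lambda\colon Z\to W$ be isotropic. Near a point $z$, the set $Z$ lies in a submanifold $S$ of dimension $\dim T_zZ$, to which $\lambda$ extends. At the nearby points where the tangent space of $Z$ has this same dimension, it equals that of $S$. So $Z$ is a countable union of sets $Z_j\subset S_j$ with $T_zZ=T_zS_j$ for $z\in Z_j$. On $Z_j$ the extension has rank at most $n$. The bound follows from the Sard--Federer theorem \cite[3.4.3]{F}: a $C^\infty$ map sends the points of rank at most $n$ to a set of Hausdorff dimension at most $n$.

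If $N\subset R$ is a submanifold, replace each $Z$ by $\lambda^{-1}(N)$, and compose the extensions with a retraction of a tubular neighborhood onto $N$. By Sard's theorem, almost every point of $N$ is of the form $\lambda(z)$ with $\dd\lambda(T_zZ)=T_{\lambda(z)}N$. Hence $\omega|_N=0$.
\end{proof}

\begin{Lem}\label{lem-gen}
The subgroupoid generated by an isotropic subset of $G$ is isotropic.
\end{Lem}
\begin{proof}
Let $\lambda_1,\lambda_2$ be isotropic maps into $W$. By (A3) the maps $i\circ\lambda_1$ are isotropic. So are the maps $m(\lambda_1(z_1),\lambda_2(z_2))$, defined on open subsets of $\{s\lambda_1(z_1)=t\lambda_2(z_2)\}$, since the tangent spaces of this set lie in $T_{z_1}Z_1\times T_{z_2}Z_2$. Countably many lifts $i,m$ suffice, and we take the union over all word lengths.
\end{proof}

\subsection{Lagrangian subgroupoids}
Let $L\subset G$ be a subgroupoid whose base $C$ is locally closed. A {\sf parametrization} of $L$ is an isotropic map $\lambda$ from an open subset of $C\times\R^k$ into $\chi^{-1}(L)$ such that $s\lambda(x,u)=x$. A point $(x,u)$ is {\sf regular} if $\dd\lambda(T_xC\times\R^k)$ is a Lagrangian subspace. We call $L$ {\sf Lagrangian} if it has countably many parametrizations such that every point of $\chi^{-1}(L)$ is the image of a regular point of one of them.

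Suppose that $C$ is a submanifold. Then a parametrization has constant rank $n$ near a regular point. So the definition says that $\chi^{-1}(L)$ is a countable union of Lagrangian submanifolds that $s$ maps submersively to $C$. This covers Lagrangian Lie subgroupoids and their immersed versions. In general, a Lagrangian subgroupoid is an isotropic subset, so Lemma~\ref{lem-iso} applies to it.

\section{Integration of coisotropic subsets}\label{sec-main}
Let $C$ be coisotropic and $f$ a constraint. An {\sf $f$-path} is a cotangent path $\dd f\circ x$, with $x$ an integral curve of $X_f$ in $C$. We denote by $\sL(C)$ the subgroupoid of $G$ generated by the classes of the $f$-paths, for all constraints $f$.

\begin{Thm}\label{thm-main}
Let $M$ be any Poisson manifold and $G$ as in~\ref{sg}. A locally closed set $C\subset M$ is the base of a Lagrangian subgroupoid iff it is coisotropic. In this case $\sL(C)$ is the smallest Lagrangian subgroupoid with base $C$, and the only source-connected one.

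Hence $C\mapsto\sL(C)$ is a bijection from the coisotropic subsets of $M$ onto the source-connected Lagrangian subgroupoids of $G$.
\end{Thm}

The Theorem follows from two Propositions.

\begin{Prop}\label{prop-up}
Let $C$ be coisotropic, and let $f_1,f_2,\dots$ be constraints whose differentials span $N_x^*C$ at every $x\in C$. Then the subgroupoid $L_0$ generated by the classes of the $f_j$-paths is Lagrangian and source-connected.
\end{Prop}

\begin{Prop}\label{prop-down}
Let $L$ be a Lagrangian subgroupoid with base $C$. Then $C$ is coisotropic and $\sL(C)\subset L$. Equality holds if $L$ is source-connected.
\end{Prop}

Replacing $M$ by an open subset, and $G$ and $W$ by their restrictions, we may assume that $C$ is closed. A sequence $f_j$ as above exists: take a $C^1$-dense sequence in the space of globally defined constraints. The Propositions then give $\sL(C)\subset L_0\subset\sL(C)$, and the Theorem follows.

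In both proofs we set $d(x)=\dim T_xC$ and, for $w\in t^{-1}(C)$,
\[
D_w=\{\alpha^R:\alpha\in N^*_{t(w)}C\}.
\]
By (A2) we have
\begin{equation}\label{e-D}
D_w\subset\ker\dd s,\qquad \dim D_w=n-d(t(w)).
\end{equation}
If $\lambda$ is a parametrization and $E=\dd\lambda(T_xC\times\R^k)$, then $s\lambda(x,u)=x$ gives
\begin{equation}\label{e-E}
E\cap\ker\dd s=\operatorname{im}\de_u\lambda,\qquad
\dim E=d(x)+\rank\de_u\lambda.
\end{equation}

\begin{proof}[Proof of Prop.~\ref{prop-up}]
Let $\phi^j_\tau$ be the local flow of the Hamiltonian vector field of $F_j=t^*f_j$. It preserves $s$ and covers the flow of $X_{f_j}$, so it preserves $t^{-1}(C)$. We start from the restrictions to $C$ of countably many local lifts of the unit map, whose domains cover $M$. We then close this family under the operations
\[
\lambda\mapsto h\circ\lambda,\qquad
\lambda\mapsto\lambda^j,\quad \lambda^j(z,\tau)=\phi^j_\tau(\lambda(z)),
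\]
with $h$ as in (A1), each map being taken on its maximal domain. The resulting family is countable. Its members are defined on open subsets of spaces $C\times\R^k$, satisfy $s\lambda(x,u)=x$, and take values in $t^{-1}(C)$.

All members are isotropic. This holds for the initial maps by (A3), and it is preserved by the first operation. For the second, the pullback of $\omega$ by $(w,\tau)\mapsto\phi^j_\tau(w)$ is $\omega\pm\dd\tau\wedge\dd F_j$. Since $F_j\circ\lambda=0$, the form $\dd F_j$ vanishes on the image of $\dd\lambda$, so $\lambda^j$ is isotropic if $\lambda$ is.

Let $R$ be the union of the images. By (A1) it is saturated for $\chi$, and by (A4) we have $\chi(R)\subset L_0$. Let $a$ be an $f_j$-path and $g\in\chi(R)$ an element composable with it, and set $g_\tau=[a|_{[0,\tau]}]\,g$. By (A4), the curve $g_\tau$ locally lifts to integral curves of $\phi^j$. As $R$ is invariant under $\phi^j$, the set of $\tau$ with $g_\tau\in\chi(R)$ is open and closed. The same holds for the reversed path. Hence $R=\chi^{-1}(L_0)$, and the curves $g_\tau$ show that $L_0$ is source-connected.

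Finally, let $w=\lambda(z)$, $x=s(w)$ and $y=t(w)$. A composition of flows preserving $C$ takes $x$ to $y$, so $d(x)=d(y)$. Choose a basis $\dd f_{j_1},\dots,\dd f_{j_r}$ of $N_y^*C$, and apply the corresponding $r$ operations to $\lambda$. The resulting member $\mu$ has $\mu(z,0)=w$, and at this point the image of $\de_u\mu$ contains $D_w$. By \eqref{e-D} and \eqref{e-E}, the isotropic space $E$ has dimension at least $n$. So $(z,0)$ is regular.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-down}]
Let $R=\chi^{-1}(L)$. Write $w\in R$ as $\lambda(x,u)$ with $(x,u)$ regular, and let $y=t(w)$. As $t\lambda$ takes values in $C$, we have $\dd t(E)\subset T_yC$. So $D_w$ is $\omega$-orthogonal to the Lagrangian space $E$, hence contained in it. By \eqref{e-D} and \eqref{e-E},
\[
D_w\subset\operatorname{im}\de_u\lambda,\qquad n-d(y)\le n-d(x).
\]
The same inequality for the inverse of $\chi(w)$ gives $d(x)=d(y)$. Thus $D_w=\operatorname{im}\de_u\lambda$ at every regular point.

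Fix $x$ and put $r=n-d(x)$. By isotropy and \eqref{e-E}, the map $\lambda(x,\cdot)$ has rank at most $r$, with equality exactly at the regular points. These therefore form an open set, on which the constant rank theorem applies. We conclude that $R_x=R\cap s^{-1}(x)$ is a countable union of $r$-dimensional submanifolds $P_j$ with $T_wP_j=D_w$ for all $w\in P_j$.

For every constraint $f$, the Hamiltonian vector field of $t^*f$ is tangent to each $P_j$. Its integral curve through a preimage of the unit $1_x$ thus stays in $R$ for small times. Projecting by $t$, we see that $C$ is coisotropic. By (A4), the classes of sufficiently short $f$-paths starting or ending at $x$ lie in $L$. Subdividing an arbitrary $f$-path, we get $\sL(C)\subset L$.

It remains to prove that the coset $\sL(C)\chi(w)$ is locally constant along continuous paths in $R_x$. Given $w_0\in R_x$, choose constraints $f_1,\dots,f_r$ whose differentials form a basis of $N^*_{t(w_0)}C$. The Hamiltonian flows $\phi^i$ of the functions $t^*f_i$ preserve $R_x$, because $\sL(C)\subset L$. They also preserve $D$, because they are symplectic and cover flows that preserve $C$. Let $N\subset s^{-1}(x)$ be a small transversal to $D_{w_0}$ through $w_0$, and $B\subset\R^r$ a small ball. Then
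\[
\Phi(u,\nu)=\phi^1_{u_1}\circ\dots\circ\phi^r_{u_r}(\nu)
\]
is a diffeomorphism from $B\times N$ onto a neighborhood $O$ of $w_0$ in $s^{-1}(x)$. We have $R_x\cap O=\Phi(B\times K)$ with $K=N\cap R_x$, and for $\nu\in K$ the tangent spaces of the slice $\Phi(B\times\{\nu\})$ are the spaces $D_w$. So the projection $O\to N$ is locally constant on each $P_j\cap O$, and $K$ is countable. A continuous path in $R_x\cap O$ therefore stays in one slice, and each slice lies over one coset.
\end{proof}

If $C$ is a submanifold, the differentials of the constraints span the Lie algebroid $N^*C$. So $\sL(C)$ is the image in $G$ of the source-simply-connected groupoid of $N^*C$, and we recover the correspondence of \cite{C}. For general coisotropic $C$ the flows preserve $C_\reg$, so the part of $\sL(C)$ with source in $C_\reg$ is the immersed Lagrangian $\sL(C_\reg)$. If $C_\reg$ is dense in $C$, as for complex varieties, the parametrizations show that this part is dense in $\sL(C)$.

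\section{Integration of subanalytic subsets}\label{sec-an}
In this Section $M$ and $\pi$ are real analytic, and $C\subset M$ is closed and subanalytic. Then $C_\reg$ is an analytic submanifold, possibly with components of different dimensions, and it is dense in $C$ \cite{BM}. The {\sf conormal variety} $\Lambda_C$ is the closure of $N^*C_\reg$ in $T^*M$. We denote by $\hL(C)$ the set of classes of finite concatenations of cotangent paths in $\Lambda_C$, each analytic on a closed interval. It is a subgroupoid with base $C$. Its paths may enter the singular locus, run inside it, and leave along a different branch.

\begin{Thm}\label{thm-an}
For every closed subanalytic set $C$, the subgroupoid $\hL(C)$ is isotropic. It contains a Lagrangian subgroupoid with base $C_\reg$ iff $C_\reg$ is coisotropic.
\end{Thm}

In particular, if $C_\reg$ is nonempty and coisotropic, then $\chi^{-1}\hL(C)$ has Hausdorff dimension exactly $n$.

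We use three facts on subanalytic sets, see \cite{BM} and \cite[Ch.~8]{KS}.
\begin{enumerate}
\item[(S1)] The set $C$ has a locally finite stratification by subanalytic analytic submanifolds $S$ such that $\bigcup N^*S$ is closed.
\item[(S2)] A closed subanalytic set is the image of a proper analytic map $\varphi$ from an analytic manifold $Y$ of the same dimension.
\item[(S3)] Let $\varphi$ be as in (S2), and let $\gamma$ be an analytic germ at $0\in\R$ with $\gamma(\tau)\in\varphi(Y)$ for small $\tau>0$. Then $\gamma\circ\kappa=\varphi\circ\tilde\gamma$ for analytic germs $\tilde\gamma$ and $\kappa$, where $\kappa(0)=0$ and $\kappa(\tau)>0$ for small $\tau>0$.
\end{enumerate}
The last is the curve selection lemma for the set $\{(y,\tau):\varphi(y)=\gamma(\tau),\ \tau>0\}$, whose closure meets $\tau=0$ by properness.

Given a $2$-form $\sigma$, we call a curve $\gamma$ {\sf characteristic} if $\iota_{\dot\gamma}\sigma=0$. The Theorem will be deduced from the following statement, in which the rank of $\sigma$ may vary.

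\begin{Prop}\label{prop-arcs}
Let $\sigma$ be a closed analytic $2$-form on an analytic manifold $Y$. There is a set $R\subset Y\times Y$, isotropic for $\pr_2^*\sigma-\pr_1^*\sigma$, such that every analytic characteristic germ $\gamma$ satisfies $(\gamma(0),\gamma(\tau))\in R$ for all sufficiently small $\tau\ge0$.
\end{Prop}

\begin{proof}[Proof of Thm.~\ref{thm-an}]
We first choose analytic charts near the units. In analytic coordinates on $M$, assign to a small covector $\xi$ the cotangent path $a_\xi\colon[0,1]\to T^*M$ that starts at $\xi$ and has constant components. Near the zero section, $\xi\mapsto[a_\xi]$ is a chart $W_0$ of $G$, in which the zero section lifts the unit map. Up to sign, the symplectic form is the average over $\tau\in[0,1]$ of the pullbacks of the canonical form by $\xi\mapsto a_\xi(\tau)$, see \cite{CaFe,CM}. Thus $\omega$ and $t$ are analytic on $W_0$. We add to the atlas countably many such charts, covering the units.

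Take a stratification as in (S1). If $x\in C_\reg$ lies in the stratum $S$, then $N_x^*C\subset N_x^*S$. Hence $\Lambda_C\subset\bigcup N^*S$. Let $a$ be an analytic germ of cotangent path in $\Lambda_C$. For small $\tau>0$ its base lies in a single stratum $S$, and $a(\tau)\in N^*S$. Solve $\dot w=a^R$ in a chart $W_0$, with $w(0)$ in the zero section. The germ $w$ is analytic. For small $\tau>0$ it lies in the submanifold $X=t^{-1}(S)\cap W_0$, and $\iota_{\dot w}\omega=\pm t^*a$ vanishes on $TX$.

Let $\varphi\colon Y\to W_0$ be given by (S2) for the closure of $X$, and lift $w$ to $\gamma$ by (S3). As $X$ is open in its closure, $\varphi^{-1}(X)$ is open in $Y$. So $\gamma$ is characteristic for $\varphi^*\omega$ at small positive times, hence identically. By Prop.~\ref{prop-arcs}, the pairs $(w(0),w(\tau))$ with $\tau\ge0$ small lie in an isotropic subset of $\overline{W_0}\times W_0$ that depends only on $S$ and $W_0$; here the bar reverses the sign of $\omega$. Restrict each isotropic map $(\lambda_1,\lambda_2)$ covering this subset to the locus where $\lambda_1$ lies in the zero section. Since the zero section is Lagrangian, $\lambda_2$ is isotropic there.

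There are countably many pairs $(S,W_0)$. By (A4) we have therefore found one isotropic set $A\subset G$ that contains $[a|_{[0,\tau]}]$ for every germ $a$ and all sufficiently small $\tau\ge0$. Apply this at each point of an analytic path, in both directions. By compactness, the class of the path is a finite product of elements of $A$ and their inverses. So $\hL(C)$ is isotropic by Lemma~\ref{lem-gen}.

If $C_\reg$ is coisotropic, we may take analytic constraints in Prop.~\ref{prop-up}, whence $\sL(C_\reg)\subset\hL(C)$. The converse is part of Thm.~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-arcs}]
We may assume $Y$ connected, and we use induction on its dimension, the case of a point being trivial. Let $2r$ be the maximal rank of $\sigma$. The points of smaller rank form a closed analytic set $Y'$ of smaller dimension. By (S2) and (S3), characteristic germs contained in $Y'$ lift to characteristic germs for the pullback of $\sigma$ to a manifold of dimension $\dim Y'$. They are covered by the induction hypothesis.

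For the other germs, cover $Y$ by countably many coordinate cubes $O=(-1,1)^{k+2r}$ in which the coefficients of $\sigma$ are power series converging absolutely on the closed unit polydisc. A skew matrix of rank $2r$ has a nonzero principal minor of order $2r$. So, for a given germ $\gamma$ not contained in $Y'$, the coordinates split as $(y,z)\in\R^k\times\R^{2r}$ in such a way that the determinant $\Delta$ of the $zz$-block of $\sigma$ does not vanish identically along $\gamma$. Let $m$ be the order of $\Delta\circ\gamma$ at $0$. There are countably many choices of cube, splitting and $m$. We fix one, and call the corresponding characteristic germs {\sf admissible}.

Where $\Delta\ne0$, Cramer's rule describes the kernel of $\sigma$ by
\begin{equation}\label{e-ker}
\Delta\,\dd z=B\,\dd y,
\end{equation}
with the entries of the matrix $B$ polynomial in the coefficients of $\sigma$. For $b\in\R^k$ put $V_b=\Delta\,b\cdot\de_y+(Bb)\cdot\de_z$. By continuity, $\iota_{V_b}\sigma=0$ on all of $O$. Let $e(\cdot,b)$ be the time-one flow of $V_b$, where defined. The vector field $(V_b,0)$ on $O\times\R^k$ lies in the kernel of the closed form $\pr_1^*\sigma$, so its flow preserves this form. That is,
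\begin{equation}\label{e-e}
e^*\sigma=\pr_1^*\sigma.
\end{equation}
Call an admissible germ {\sf reduced} if its $y$-component is a polynomial of degree at most $2m+1$. We need two Lemmata, which are proved below.

\begin{Lem}\label{lem-gauge}
Every admissible germ has the form $e(\tilde\gamma(\tau),b(\tau))$, with $\tilde\gamma$ reduced and $b$ an analytic germ vanishing at $0$.
\end{Lem}

\begin{Lem}\label{lem-fred}
There are countably many analytic maps $\Gamma\colon P\times(-\rho,\rho)\to O$, with $P$ a finite-dimensional manifold, such that all curves $\Gamma(p,\cdot)$ are characteristic and every reduced germ is the germ of one of them.
\end{Lem}

For such a map, $\Gamma^*\sigma$ is closed and annihilated by $\de_\tau$. It is thus the pullback of $\Gamma(\cdot,0)^*\sigma$ to $P\times(-\rho,\rho)$. Together with \eqref{e-e}, this shows that
\[
(p,\tau,b)\mapsto\bigl(\Gamma(p,0),\,e(\Gamma(p,\tau),b)\bigr)
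\]
is isotropic. By the Lemmata, the images of these maps contain $(\gamma(0),\gamma(\tau))$ for every admissible $\gamma$ and small $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-gauge}]
Let $\gamma=(y,z)$ be admissible, and write $\Delta\circ\gamma=\tau^mu(\tau)$ with $u(0)\ne0$. The $y$-component of $e(\gamma(\tau),b)$ is
\[
y(\tau)+b\int_0^1\Delta\bigl(e(\gamma(\tau),\theta b)\bigr)\,\dd\theta.
\]
For $b=\tau^{m+1}c$, the integral equals $\tau^m(u(\tau)+\tau\eta(\tau,c))$ with $\eta$ analytic. The Taylor polynomial of $y$ of degree $2m+1$ can be written $y+\tau^{2m+2}\psi(\tau)$. So the $y$-component equals this polynomial as soon as
\[
c\,\bigl(u(\tau)+\tau\eta(\tau,c)\bigr)=\tau\psi(\tau).
\]
The implicit function theorem gives an analytic solution $c(\tau)$ with $c(0)=0$. Put $b=\tau^{m+1}c(\tau)$ and $\tilde\gamma=e(\gamma,b)$. Then $\tilde\gamma=\gamma+O(\tau^{m+1})$, so $\Delta\circ\tilde\gamma$ has order $m$. By \eqref{e-e} and the invertibility of the differential of $e(\cdot,b)$, the germ $\tilde\gamma$ is characteristic. Hence it is reduced, and $\gamma=e(\tilde\gamma,-b)$.
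\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-fred}]
We use the Fredholm property of singular differential operators on holomorphic functions, an idea from Malgrange's index theorem \cite{Ma}. For rational $\rho>0$, let $\mathcal A$ be the Banach algebra of real power series $\sum c_j\tau^j$ with norm $\sum|c_j|\rho^j<\infty$. Let $\mathcal A'$ be the Banach space defined by $\sum(j+1)|c_j|\rho^j<\infty$. The inclusion $\mathcal A'\to\mathcal A$ is compact, and differentiation $\mathcal A'\to\mathcal A$ is onto with one-dimensional kernel.

Consider the pairs $\gamma=(y,z)$, with $y$ a polynomial of degree at most $2m+1$ and $z\in(\mathcal A')^{2r}$, all of whose components have $\mathcal A$-norm less than $1$. They form an open subset $\mathcal U$ of a separable Banach space, on which
\[
\Psi(\gamma)=\Delta(\gamma)\dot z-B(\gamma)\dot y\in\mathcal A^{2r}
\]
is an analytic map. Call a zero of $\Psi$ {\sf good} if $\Delta(\gamma)=\tau^mu$ with $u$ invertible in $\mathcal A$. Every reduced germ is a good zero for $\rho$ small enough.

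At a good zero, the derivative of $\Psi$ with respect to $z$ is the sum of $\zeta\mapsto\tau^mu\,\dot\zeta$ and an operator that factors through the compact inclusion. Multiplication by $\tau^m$ is injective on $\mathcal A$, with closed image of codimension $m$. Hence the derivative of $\Psi$ is Fredholm. By Lyapunov--Schmidt reduction, the zeros of $\Psi$ near a good zero form an analytic subset of a finite-dimensional analytic submanifold of $\mathcal U$. They are thus a countable union of analytic manifolds $P$. In a small enough neighborhood they all have $\Delta(\gamma)\not\equiv0$, so they are characteristic by \eqref{e-ker} and continuity.

By separability, countably many such neighborhoods cover the good zeros. We take for $\Gamma$ the evaluation maps $(\gamma,\tau)\mapsto\gamma(\tau)$.
\end{proof}

Theorem~\ref{thm-an} does not assert that $\hL(C)$ has pure dimension, and this can indeed fail. Take $\pi=0$ on $\R^4$, so that $G=T^*\R^4$ with fiberwise addition, and
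\[
C=\{x_3=x_4=0\}\cup\{x_2=0,\ x_4=x_1^2+x_3^2\}.
\]
The two surfaces meet only at the origin. Then $\hL(C)$ consists of their conormal bundles together with the three-dimensional span of the two conormal planes at the origin.

\section{The case of smooth paths}\label{sec-smooth}
We now show that analytic paths cannot be replaced by smooth ones in Thm.~\ref{thm-an}, and that closedness cannot be added to Thm.~\ref{thm-main}. Let $M=\R^4$ with Darboux coordinates $\{x,y\}=\{u,v\}=1$, and let $G$ be its pair groupoid. Put
\[
h_1=x,\qquad h_2=y,\qquad h_3=x+y-u,\qquad h_4=x+2y-v.
\]
The union $C$ of the hyperplanes $H_i=\{h_i=0\}$ is coisotropic and has normal crossings.

\begin{Thm}\label{thm-smooth}
Every element of $C\times C$ is the class of a $C^\infty$ cotangent path in $\Lambda_C$ whose nonzero values lie in $N^*C_\reg$.

Moreover, a subgroupoid that contains $\sL(C_\reg)$ and is closed in a neighborhood of $(0,0)$ contains a neighborhood of $(0,0)$ in $C\times C$. In particular, no Lagrangian subgroupoid with base $C$ is locally closed.
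\end{Thm}

As $C\times C$ is six-dimensional, it is not isotropic near $(0,0)$ by Lemma~\ref{lem-iso}.

The Hamiltonian vector fields of the $h_i$ are
\[
X_1=\de_y,\quad X_2=-\de_x,\quad X_3=\de_y-\de_x-\de_v,\quad X_4=\de_y-2\de_x+\de_u.
\]
An {\sf edge} is a segment in some $H_i$, parallel to $X_i$, whose interior misses the other hyperplanes; we allow it to be a point. One checks that $X_i(h_j)\neq0$ for $i\ne j$. So every segment in $H_i$ parallel to $X_i$ is a union of at most four edges.

\begin{Lem}\label{lem-euclid}
There are constants $K$ and $\theta<1$ such that every $z\in C$ is the starting point of an infinite chain of edges that converges to $0$ and whose $j$-th edge has length at most $K\theta^j|z|$.
\end{Lem}
\begin{proof}
Moving along $X_i$ until $x$ vanishes (if $i\neq1$), and then along $X_1$, we join $z$ to the plane $\Pi=\{x=y=0\}$ by two segments of length $O(|z|)$. From a point of $\Pi$, we can travel through $H_2,H_3,H_1$ or through $H_2,H_4,H_1$:
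\begin{gather*}
(0,0,u,v)\to(u,0,u,v)\to(0,u,u,v-u)\to(0,0,u,v-u),\\
(0,0,u,v)\to(v,0,u,v)\to(0,\tfrac v2,u+\tfrac v2,v)\to(0,0,u+\tfrac v2,v).
\end{gather*}
These routes and their reverses realize the maps $\alpha(u,v)=(u,v-u)$ and $\beta(u,v)=(u+v/2,v)$ of $\Pi$, together with their inverses.

Every orbit of the group they generate has $0$ in its closure. Indeed, $\alpha$ and $\beta^2$ generate $\mathrm{SL}_2(\mathbb Z)$. If $u$ and $v$ are rationally independent, the Euclidean algorithm gives a sequence in the orbit that tends to $0$. Otherwise it leads to a point $(c,0)$, and we can iterate $\alpha^2\beta^{-1}\alpha^{-1}(c,0)=(c/2,0)$.

So every unit vector is sent to a vector of norm less than $1/2$ by some word in $\alpha^{\pm1},\beta^{\pm1}$. This is an open condition, so finitely many words suffice for the whole unit circle. By linearity, every $\zeta\in\Pi$ is then joined to a point of $\Pi$ of norm at most $|\zeta|/2$ by a bounded number of edges, each of length $O(|\zeta|)$. Repeating this step proves the Lemma.
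\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-smooth}]
Given $z\in C$, write the displacement along the $j$-th edge of the chain as $c_jX_{i_j}$. Then $c_j=O(\theta^j)$. Choose a smooth function $\psi\ge0$ with compact support in $(0,1)$ and integral $1$. Divide $[0,1)$ into consecutive intervals $[\tau_j,\tau_j+\ell_j)$ with $\ell_j=1/(j(j+1))$, $j\geq1$. On the $j$-th interval set
\[
a(\tau)=\frac{c_j}{\ell_j}\,\psi\Bigl(\frac{\tau-\tau_j}{\ell_j}\Bigr)\,\dd h_{i_j},
\]
and put $a(1)=0$. The $k$-th derivative of $a$ on this interval is $O(\theta^jj^{2k+2})$. So $a$ is smooth on $[0,1]$ and flat at both ends. Over the path $z+\int_0^\tau\pi^\#a$, which runs along the chain, it is a cotangent path from $z$ to $0$. It is nonzero only over the interiors of the edges, where it lies in $N^*C_\reg$. Following it by the reverse of the path of $z'\in C$, we obtain the class $(z',z)$.

Now let $L$ be a subgroupoid as in the second statement. Any pair of interior points of an edge belongs to $\sL(C_\reg)$. By closedness, the pair of endpoints of an edge near the origin belongs to $L$. If $z\in C$ is small, its whole chain lies near the origin. So $(z_j,z)\in L$ for all vertices $z_j$, and in the limit $(0,z)\in L$. Hence $(z',z)\in L$ for all small $z,z'\in C$. The last assertion follows because, by Thm.~\ref{thm-main}, every Lagrangian subgroupoid with base $C$ contains $\sL(C)\supset\sL(C_\reg)$.
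\end{proof}

\end{document}
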